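\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\QR}{\mathbb{Q}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\GK}{\mathsf{G}}
\newcommand{\EK}{\mathsf{K}}
\newcommand{\GH}{\mathcal{G}}
\newcommand{\PH}{\mathcal{P}}
\newcommand{\EH}{\mathcal{K}}
\newcommand{\PartF}{\mathcal{Z}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\edge}[2]{\langle #1,#2\rangle}

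\begin{document}

\begin{center}
\LARGE\bfseries\scshape A short proof that UST branches converge\\ to multiple SLE(2)
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.75cm}

\begin{center}
\begin{minipage}{0.85\textwidth}\footnotesize
{\scshape Abstract.}
We give a short proof of Karrila's theorem that boundary-to-boundary branches of the wired spanning tree converge to local multiple $\SLE(2)$. The proof covers isoradial lattices and arbitrary rough boundaries, with or without conditioning on the link pattern. It uses neither the precompactness theory of random curves nor the convergence of a single branch. The branch is compared with a reference branch, for which three Fourier coefficients of the Poisson kernel show directly that the driving function is asymptotically Brownian. The density between the two branches converges by an estimate on discrete harmonic functions near the boundary, which we derive from the maximum principle and a bound on an effective conductance.
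\end{minipage}
\end{center}

\vspace{0.75cm}
\tableofcontents

\section{Introduction}

A branch of the planar uniform spanning tree (UST) is a loop-erased random walk, and its scaling limit is $\SLE(2)$ \cite{Sch00,LSW04,Zha08}. Several branches joining marked boundary points were predicted to converge to a local multiple $\SLE(2)$, that is, to an $\SLE(2)$ with a drift given by a partition function \cite{Dub07,KKP20}. Karrila \cite[Theorem~2.1]{Kar20} proved this on isoradial lattices, without any regularity assumption on the boundary. We give a shorter proof of his theorem, restated as Theorem~\ref{thm:main} below, in the same generality. Related results on fused branches and on branches meeting in the bulk are found in \cite{KLPR24,BLLP25}.

The proof in \cite{Kar20} starts from the precompactness theory of random curves \cite{KS17,Kar19}. It passes a martingale observable to a subsequential limit, shows by an implicit function argument that the limiting driving function is a semimartingale, and identifies it by It\^o calculus. The convergence of the observable at rough boundary points is derived from a crossing estimate for random walk excursions \cite{KS17}, which in turn relies on \cite{Che16}. The same paper outlines other routes, by reweighting a single branch or through global multiple SLEs \cite{BPW21}. To reach the full theorem, these take as inputs both the one-branch case (see \cite{Uch17,CW21} for rough boundaries) and the convergence of excursion kernels.

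We use none of these results. The proof rests on two observations.

First, the branch has an explicit density with respect to a reference branch, which starts from a random point of a large semicircle and is read backwards. On that semicircle, the first three Fourier coefficients of the Poisson kernel at the tip are asymptotically proportional to $1$, $W_t$ and $W_t^2-2t$, where $W$ is the driving function. The last two processes are therefore uniformly close to martingales for the reference branch. This gives tightness and the Brownian limit at once, and Girsanov's theorem then supplies the drift.

Second, all the boundary analysis follows from one bound. A walk started next to the boundary travels a conformal distance $r$ with probability at most $C/r$ times its Green's function at a bulk point. A harmonic function that vanishes on the boundary agrees with a multiple of the Green's function up to $O(r^2)$, so this bound determines its value next to the boundary to leading order.

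Apart from textbook material, we quote the Kenyon--Wilson formula that defines the partition functions, their positivity, and the basic facts (H1)--(H3) of Section~\ref{subsec:harm} from \cite{CS11}. All of these are also inputs of \cite{Kar20}.

Several ideas come from earlier work. The Poisson kernel martingale is due to Lawler, Schramm and Werner \cite{LSW04}, who also obtain the driving function without a priori tightness, by Skorokhod embedding. Expanding an observable at infinity is the method of \cite{Smi06}. Reweighting a known limit is suggested in \cite[Section~5.3]{Kar20} and is used for other curves in \cite{BD16,KS18}. Versions of Theorem~\ref{thm:bdry} appear in \cite{CW21} and \cite[Appendix~A]{Kar20}, and the latter also ends with a Taylor expansion. The level set argument in Lemma~\ref{lem:carleson} comes from the proof of \cite[Theorem~3.13]{CS11}. The conductance bound in Lemma~\ref{lem:escape} is an easy case of the comparison of discrete and continuous extremal lengths \cite{Che16}. For the continuum relation between estimates of these two kinds, see \cite{Aik08}. What we add is the choice of the reference branch, with the resulting direct proof of its convergence, and the short derivation of Theorem~\ref{thm:bdry}.

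\subsection*{Organization}
Section~\ref{sec:setup} states the theorem. Section~\ref{sec:comb} contains the exact discrete identities, Section~\ref{sec:obs} takes their limits, and Section~\ref{sec:proof} concludes. The boundary estimate is proved in Appendix~\ref{app}.

\section{Setup and statement}\label{sec:setup}

\subsection{The weighted spanning tree and its branches}

In an \emph{isoradial lattice} of mesh $\delta$, each face is inscribed in a circle of radius $\delta$ whose centre lies inside the face. An edge $e$ is then a diagonal of a rhombus whose other two corners are centres. Let $\theta_e$ be the angle between $e$ and the sides of this rhombus, and put $\wt(e)=\tan\theta_e$. We fix $\eta>0$ and assume $\eta\le\theta_e\le\pi/2-\eta$ for all lattices and edges.

A \emph{lattice domain} is a bounded simply connected domain $\Lambda$ whose boundary consists of edges and vertices of the lattice. The vertices in $\Lambda$ are \emph{interior}, and so are the edges between them. A \emph{boundary edge} $e$ joins a vertex of $\partial\Lambda$ to an interior vertex $e^\circ$, and it determines a prime end of $\Lambda$.

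Identify all vertices of $\partial\Lambda$, and let $\PR$ choose a spanning tree with probability proportional to the product of its edge weights. The \emph{branch} from an interior vertex is its path to $\partial\Lambda$ in the tree. Mark boundary edges $e_1,\dots,e_{2N}$ in counterclockwise order. Let $E_N$ be the event that the branches from $e_1^\circ,e_3^\circ,\dots,e_{2N-1}^\circ$ end with the edges $e_2,e_4,\dots,e_{2N}$, in some order. On $E_N$, these branches and the odd edges form $N$ disjoint paths. The paths pair the marked edges according to a \emph{link pattern}, an element of the set $\LP_N$ of planar pairings of $\{1,\dots,2N\}$. Let $E_\alpha\subset E_N$ be the event that this pattern is $\alpha$.

Throughout, we fix $\star\in\{N\}\cup\LP_N$ and $j\in\{1,\dots,2N\}$, and we assume $\PR[E_\star]>0$. Under $\PR_\star=\PR[\,\cdot\mid E_\star]$, we denote by $\gamma$ the path that contains $e_j$, oriented to start with $e_j$.

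\subsection{Kernels and partition functions}

The random walk in $\Lambda$ steps along edges with probabilities proportional to $\wt$ and is killed on $\partial\Lambda$. Let $\wt(v)$ be the total weight of the edges at $v$. The Green's function $\GK(u,v)$ is the expected number of visits to $v$ by the walk from $u$, divided by $\wt(v)$. It is symmetric. As a function of $u$, it is superharmonic, harmonic off $v$, and zero on $\partial\Lambda$. The excursion kernel is $\EK(e,e')=\GK(e^\circ,e'^\circ)$. In the upper half-plane $\bH$, the Green's function, Poisson kernel and excursion kernel are
\[
\GH(z,w)=\frac1{2\pi}\log\Big|\frac{z-\bar w}{z-w}\Big|,\qquad
\PH(z,x)=-\frac1\pi\operatorname{Im}\frac1{z-x},\qquad
\EH(x,x')=\frac1{\pi(x-x')^2}.
\]
Each is obtained from the previous one by taking the vertical derivative $\partial_y$ at a real point.

Write $\beta\in\LP_N$ as $\{\{a_1,b_1\},\dots,\{a_N,b_N\}\}$ with $a_l<b_l$ and $a_1<\dots<a_N$. For a symmetric array $k=(k_{ab})$, set
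\[
\Pi_\alpha(k)=\sum_{\beta\in\LP_N}\mathscr{M}^{-1}_{\alpha,\beta}\det(k_{a_lb_m})_{l,m=1}^N,
\qquad \Pi_N=\sum_{\alpha\in\LP_N}\Pi_\alpha,
\]
where $\mathscr{M}^{-1}_{\alpha,\beta}$ are the Dyck tiling numbers of \cite{KW11b,KKP20}. Their values play no role here. What matters is that each index $1,\dots,2N$ occurs exactly once in each monomial of $\Pi_\star$. The \emph{partition function} is
\[
\PartF_\star(x_1,\dots,x_{2N})=\Pi_\star\big((\EH(x_a,x_b))_{a\ne b}\big),\qquad x_1<\dots<x_{2N}.
\]
It is smooth, and it is positive by \cite[Theorem~4.1]{KKP20}.

\subsection{Loewner evolutions and localization}\label{subsec:loewner}

A continuous driving function $W$ generates hulls $K_t$ and conformal maps $g_t\colon\bH\setminus K_t\to\bH$ through $\partial_tg_t=2/(g_t-W_t)$ and $g_0(z)=z$; see \cite{Law05}. Driving functions carry the topology of uniform convergence on compact intervals. Fix $x_1<\dots<x_{2N}$, and write $X_t$ for the vector with entries $X_t^{(j)}=W_t$ and $X^{(i)}_t=g_t(x_i)$, $i\neq j$. The \emph{local multiple $\SLE(2)$} with partition function $\PartF_\star$ is the solution of
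\begin{equation}\label{eq:sde}
W_0=x_j,\qquad \ud W_t=\sqrt2\,\ud B_t+2\,\frac{\partial_j\PartF_\star(X_t)}{\PartF_\star(X_t)}\,\ud t ,
\end{equation}
where $B$ is a standard Brownian motion.

Let $V\subset\overline\bH$ be a compact neighbourhood of $x_j$ such that $V\cap\bH$ is a hull and $x_i\notin V$ for $i\ne j$. Let $\tau$ be a stopping time for the right-continuous filtration of $W$, such that
\[
W\mapsto\tau(W)\text{ is continuous}\qquad\text{and}\qquad K_\tau\subset V .
\]
This includes the continuous modification of the exit time of a localization neighbourhood $U$ used in \cite{Kar19,Kar20}: take for $V$ a small thickening of $U$, with its holes filled. Note that
\begin{equation}\label{eq:galmarino}
W'=W\text{ on }[0,\tau(W)]\quad\Longrightarrow\quad\tau(W')=\tau(W).
\end{equation}
Indeed, $W'$ is a limit of functions that agree with $W$ slightly beyond $\tau(W)$.

Let $\Omega$ be the complement in $\C$ of $V$ and its mirror image. As long as $K_t\subset V$, the quantities $t$, $W_t$ and $g_t(z)-z$ are bounded in terms of $V$, and $g_t$ extends by reflection to a univalent function on $\Omega$ that omits the value $W_t$. The theorems of Montel and Hurwitz therefore give the following.
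\begin{itemize}
\item[(L)] Any sequence of triples $(t,W_t,g_t)$ with $K_t\subset V$ has a convergent subsequence. The maps converge locally uniformly in $\Omega$, and their inverses locally uniformly in $\bH$. The limit maps are univalent, and the limit of $g_t$ omits the limit of $W_t$ on $\Omega$.
\end{itemize}
Hence, up to time $\tau$, the vector $X_t$ stays in a compact subset of $\{x_1<\dots<x_{2N}\}$, and $g_t'(x_i)$ stays in a compact subset of $(0,\infty)$. Define
\begin{equation}\label{eq:M}
M_t=\frac{\PartF_\star(X_t)}{\PartF_\star(X_0)}\prod_{i\ne j}g_t'(x_i).
\end{equation}
Then $M_{t\wedge\tau}$ is a bounded function of $W$. It is continuous in $W$, because $\tau$ is continuous and solutions of the Loewner equation depend continuously on $W$.

\subsection{The main result}

We call $(\Lambda_n,\phi_n)$ a \emph{convergent sequence} if the $\Lambda_n$ are uniformly bounded lattice domains, on isoradial lattices with meshes $\delta_n\to0$, and $\phi_n\colon\Lambda_n\to\bH$ are conformal maps whose inverses converge locally uniformly to a conformal map. If marked boundary edges satisfy $\phi_n(e_i^{(n)})\to x_i$ as prime ends, this is Carath\'eodory convergence with marked points.

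\begin{thm}[Karrila]\label{thm:main}
Let $(\Lambda_n,\phi_n)$ be a convergent sequence with marked boundary edges such that $\phi_n(e_i^{(n)})\to x_i$, where $x_1<\dots<x_{2N}$. Let $\star=N$ or $\star=\alpha\in\LP_N$, and let $W^{(n)}$ be the driving function of $\phi_n(\gamma)$, stopped at $\tau$. Under $\PR_\star^{(n)}$, the functions $W^{(n)}$ converge weakly to the solution of \eqref{eq:sde} stopped at $\tau$.
\end{thm}

\section{The combinatorial model}\label{sec:comb}

\subsection{Connectivity probabilities}

We quote two formulas. By Wilson's algorithm \cite{Wil96}, the branch from $v$ is the loop-erasure of the walk from $v$, so
\begin{equation}\label{eq:wilson}
\PR[\text{the branch from $v$ ends with $e$}]=\wt(e)\,\GK(v,e^\circ).
\end{equation}
The formula of Kenyon and Wilson \cite{KW11a,KW11b}, in the form of \cite[Theorem~3.12 and Section~3.6]{KKP20}, reads
\begin{equation}\label{eq:KW}
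\PR[E_\star]=\Pi_\star\big((\EK(e_a,e_b))_{a\neq b}\big)\prod_{i\text{ even}}\wt(e_i).
\end{equation}
It holds for weighted planar graphs with boundary vertices on the outer face. Any lattice domain is such a graph once each boundary edge is given its own boundary endpoint.

\subsection{The law of an initial segment}

An \emph{initial segment} is a simple path $\lambda=(\lambda_0,\dots,\lambda_k)$ with first edge $e_j$, such that $\lambda_1,\dots,\lambda_k$ are interior vertices different from $e_i^\circ$, $i\ne j$. Slitting $\Lambda$ along $(\lambda_0,\dots,\lambda_{k-1})$ gives a lattice domain $\Lambda_\lambda$, in which the last edge $e_\lambda=\edge{\lambda_{k-1}}{\lambda_k}$ is a boundary edge. For the one-edge segment $\lambda=e_j$ we have $\Lambda_\lambda=\Lambda$.

Let $\GK_\lambda$ be the Green's function of $\Lambda_\lambda$. Let $Z_\star(\lambda)$ be $\Pi_\star$ evaluated at the excursion kernels of $\Lambda_\lambda$, with $e_\lambda$ in place of $e_j$. Write $T(\Lambda)$ for the total weight of the wired spanning trees of $\Lambda$, and put
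\[
\rho(\lambda)=\frac{T(\Lambda_\lambda)}{T(\Lambda)}\prod_{l=2}^k\wt(\edge{\lambda_{l-1}}{\lambda_l})>0 .
\]

\begin{lem}\label{lem:markov}
For every initial segment $\lambda$ and every interior vertex $v$ of $\Lambda_\lambda$,
\begin{align}
\PR[E_\star\text{ occurs and $\gamma$ starts with }\lambda]&=\rho(\lambda)\,Z_\star(\lambda)\prod_{i\text{ even}}\wt(e_i),\label{eq:markov1}\\
\PR[\text{the reversed branch from $v$ starts with }\lambda]&=\rho(\lambda)\,\GK_\lambda(v,e_\lambda^\circ)\,\wt(e_j).\label{eq:markov2}
\end{align}
\end{lem}

\begin{proof}
A tree containing given branches consists of these branches and an arbitrary spanning tree of the graph in which their vertices are wired to the boundary. Thus $T(\Lambda)\,\PR[E_\star]/\prod_{i\text{ even}}\wt(e_i)$ is a sum over systems of disjoint paths. Each system contributes the product of the weights of its interior edges, times the total weight of the wired trees on the remaining vertices. The systems in which $\gamma$ starts with $\lambda$ are in bijection with the systems in $\Lambda_\lambda$. The bijection preserves the set of remaining vertices and removes the factor $\prod_{l=2}^k\wt(\edge{\lambda_{l-1}}{\lambda_l})$. Now \eqref{eq:KW} in $\Lambda_\lambda$ gives \eqref{eq:markov1}. The same argument for one branch, with \eqref{eq:wilson}, gives \eqref{eq:markov2}.
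\end{proof}

\subsection{The reference branch and its martingales}\label{subsec:ref}

Let $R>0$, and let $v(\theta)$, $\theta\in(0,\pi)$, be a measurable family of interior vertices. For initial segments $\lambda$ that avoid these vertices, define
\[
H_m(\lambda)=2R^m\int_0^\pi\GK_\lambda(v(\theta),e_\lambda^\circ)\sin(m\theta)\,\ud\theta,\qquad m=1,2,3,
\]
and suppose that $H_1(e_j)>0$. Sample an angle $\theta$ with density $\frac12\sin\theta$ and an independent tree. Let $\QR$ be their joint law, conditioned on the branch from $v(\theta)$ ending with $e_j$. Under $\QR$, we denote by $\gamma$ the reversal of this branch, and we call it the \emph{reference branch}.

Write $\PR_\star[\lambda]$ and $\QR[\lambda]$ for the probabilities that $\gamma$ starts with $\lambda$. Lemma~\ref{lem:markov} gives
\begin{equation}\label{eq:laws}
\PR_\star[\lambda]=\rho(\lambda)\frac{Z_\star(\lambda)}{Z_\star(e_j)},\qquad
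\QR[\lambda]=\rho(\lambda)\frac{H_1(\lambda)}{H_1(e_j)} .
\end{equation}
By \eqref{eq:markov2}, $\rho(\lambda)H_m(\lambda)$ is the sum of $\rho(\lambda')H_m(\lambda')$ over the one-step extensions $\lambda'$ of $\lambda$. Moreover $|H_m|\le mR^{m-1}H_1$, so $H_m$ vanishes whenever $H_1$ does. Consequently,
\begin{equation}\label{eq:mart}
\frac{H_2}{H_1}(\gamma_0,\dots,\gamma_k)\quad\text{and}\quad\frac{H_3}{H_1}(\gamma_0,\dots,\gamma_k)\quad\text{are $\QR$-martingales in $k$,}
\end{equation}
when stopped before $\gamma$ can reach any of the vertices $v(\theta)$ or $e_i^\circ$, $i\neq j$.

\section{Observable convergence results}\label{sec:obs}

\subsection{Discrete harmonic functions}\label{subsec:harm}

Let $(\Lambda_n,\psi_n)$ be any convergent sequence, with Green's functions $\GK_n$ and excursion kernels $\EK_n$. We draw the graphs in $\bH$ by means of $\psi_n$. Thus $v_n\to v$ means $\psi_n(v_n)\to v$, and for boundary edges, $e_n\to x$ means that the images of the prime ends tend to $x\in\R$. Put $B(x,r)=\{z\in\bH:|z-x|<r\}$. Functions on interior vertices are extended by zero to $\partial\Lambda_n$.

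We use the following known facts. The first is a standard consequence of Beurling's estimate for Brownian motion (see, e.g., \cite[Lemma~3.1]{Uch17}). The others are due to Chelkak and Smirnov.
\begin{itemize}
\item[(H0)] Connected subsets of $\Lambda_n$ of small diameter have images of small spherical diameter, uniformly in $n$. In particular, the edges drawn in a bounded part of $\bH$ have diameter $o(1)$.
\item[(H1)] \cite[Propositions~2.7 and~3.1]{CS11} Discrete harmonic functions that are uniformly bounded in a connected open subset of $\bH$ have a subsequence converging locally uniformly there to a harmonic function. For non-negative functions, it suffices to have a bound along one sequence of vertices converging in that set.
\item[(H2)] \cite[Proposition~2.11]{CS11} There are $C,\beta>0$, depending only on $\eta$, such that a walk started at Euclidean distance $\ell$ from $\partial\Lambda_n$ reaches Euclidean distance $d$ from its starting point before being killed with probability at most $C((\ell+\delta_n)/d)^\beta$.
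\item[(H3)] \cite[Corollary~3.11]{CS11} If $u_n\to u$ and $v_n\to v$ for distinct $u,v\in\bH$, then $\GK_n(u_n,v_n)\to\GH(u,v)$.\footnote{In \cite{CS11}, a discrete domain is the union of the faces around a connected set of interior vertices. For the component of $v_n$, this is a simply connected subdomain of $\Lambda_n$ whose boundary lies within $2\delta_n$ of $\partial\Lambda_n$, so it has the same Carath\'eodory limit.}
\end{itemize}

Call boundary edges $e_n\to x$ \emph{accessible} if, for some $r>0$ and all large $n$, a path of interior vertices joins $e_n^\circ$ to a vertex outside $B(x,r)$. Call functions $f_n$ a \emph{test sequence at $x$} if, in some half-disc $B(x,r_0)$, they are discrete harmonic, uniformly bounded, and locally uniformly convergent. For example, if $v_n\to v\in\bH$, then $\GK_n(\cdot,v_n)$ is a test sequence at every $x\in\R$, by (H3) and the maximum principle outside a small disc around $v$.

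The next theorem is proved in Appendix~\ref{app}. It says that the effect of the rough boundary near $e_n$ is a single scale factor.

\begin{thm}\label{thm:bdry}
Let $e_n\to x$ be accessible. There are numbers $s_n>0$, defined for large $n$, with the following properties.
\begin{itemize}
\item[(i)] For each $r>0$, the functions $\GK_n(\cdot,e_n^\circ)/s_n$ are uniformly bounded outside $B(x,r)$ for large $n$.
\item[(ii)] The limit $f$ of any test sequence $f_n$ at $x$ has zero boundary values near $x$, and
\[
f_n(e_n^\circ)/s_n\longrightarrow\partial_yf(x).
\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor:kernels}
Let $e_n\to x$ and $e_n'\to x'\neq x$ be accessible, with scale factors $s_n$ and $s_n'$, and let $v_n\to v\in\bH$. Then
\[
\frac{\GK_n(v_n,e_n^\circ)}{s_n}\longrightarrow\PH(v,x)\qquad\text{and}\qquad
\frac{\EK_n(e_n,e_n')}{s_ns_n'}\longrightarrow\EH(x,x').
\]
\end{cor}

\begin{proof}
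The first limit is (ii) for $f_n=\GK_n(\cdot,v_n)$. By this limit and (i), the functions $\GK_n(\cdot,e_n^\circ)/s_n$ form a test sequence at $x'$ with limit $\PH(\cdot,x)$. Apply (ii) at $x'$.
\end{proof}

\subsection{Uniform convergence of the observables}

We return to the setting of Theorem~\ref{thm:main}. The marked edges are accessible, since $\PR^{(n)}[E_\star]>0$ implies that each is joined to another one. Fix $R$ with $V\subset\{|z|<R-1\}$, and let $v_n(\theta)$ be an interior vertex whose image under $\phi_n$ is closest to $Re^{\ii\theta}$. Then $\phi_n(v_n(\theta))\to Re^{\ii\theta}$ uniformly in $\theta$. By Corollary~\ref{cor:kernels}, $H_1(e_j)>0$ for large $n$, so Section~\ref{subsec:ref} defines a measure $\QR^{(n)}$.

Under either measure, let $t_k$ be the time at which the Loewner evolution of $\phi_n(\gamma)$ reaches $\phi_n(\gamma_k)$. For $t\le\tau$, set
\[
\lambda(t)=(\gamma_0,\dots,\gamma_k),\qquad\text{where }t_{k-1}\le t<t_k .
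\]
The image of $\lambda(t)$ lies in $V$, except possibly for its last edge. By (H0), for large $n$ it avoids the vertices $v_n(\theta)$ and $e_i^\circ$, $i\ne j$.

\begin{proposition}\label{prop:obs}
Let $\gamma$ be a path of positive probability under $\PR^{(n)}_\star$ or $\QR^{(n)}$, with driving function $W$. Let $t\le\tau$ and $\lambda=\lambda(t)$. For large $n$, both $\PR^{(n)}_\star[\lambda]$ and $\QR^{(n)}[\lambda]$ are positive, and
\[
\frac{H_2(\lambda)}{H_1(\lambda)}=W_t+o(1),\qquad
\frac{H_3(\lambda)}{H_1(\lambda)}=W_t^2-2t+o(1),\qquad
\frac{\PR^{(n)}_\star[\lambda]}{\QR^{(n)}[\lambda]}=M_t+o(1).
\]
All these statements are uniform in $\gamma$ and $t$.
\end{proposition}

\begin{proof}
It suffices to show that any sequence of choices of $(\gamma,t)$, with $n\to\infty$, has a subsequence along which the claims hold. We mostly omit $n$ from the notation.

\emph{The slit domains.} Let $t^-\le t$ be the time at which the curve begins the last edge of $\lambda$. The map $\psi_n=g_{t^-}\circ\phi_n$ sends $\Lambda_\lambda$ conformally onto $\bH$. By (L), we may assume that $(t^-,W_{t^-},g_{t^-})\to(t_*,\xi,g)$ and that $(\Lambda_\lambda,\psi_n)$ is a convergent sequence. In it, $e_\lambda\to\xi$ and $e_i\to g(x_i)$ for $i\ne j$. These $2N$ points are distinct, and we write $X$ for the vector they form.

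By (H0), the diameter of $\psi_n(e_\lambda)$ tends to zero. Growing a hull of vanishing diameter changes the time, the driving function and the Loewner map by $o(1)$. Hence $(t,W_t,g_t)$ also tends to $(t_*,\xi,g)$.

The edges $e_i$, $i\ne j$, remain accessible in $\Lambda_\lambda$, because the slit stays away from them. The edge $e_\lambda$ is accessible because $\gamma$ continues to another marked edge or to some $v_n(\theta)$, and the images of these stay away from $\xi$. Let $s_1,\dots,s_{2N}$ be the scale factors of the marked edges in $(\Lambda_n,\phi_n)$. Let $\hat s_1,\dots,\hat s_{2N}$ be those in $(\Lambda_\lambda,\psi_n)$, with $\hat s_j$ belonging to $e_\lambda$.

\emph{Fourier coefficients.} Since $g(z)=z+2t_*/z+O(z^{-2})$ and $g$ omits $\xi$, for $|z|\ge R$ we have
\[
\frac1{g(z)-\xi}=\sum_{m\ge1}\frac{a_m}{z^m},\qquad a_1=1,\quad a_2=\xi,\quad a_3=\xi^2-2t_*,
\]
with all $a_m$ real. Therefore $\PH(g(Re^{\ii\theta}),\xi)=\frac1\pi\sum_m a_mR^{-m}\sin(m\theta)$. Corollary~\ref{cor:kernels} and dominated convergence, justified by Theorem~\ref{thm:bdry}(i), give
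\begin{equation}\label{eq:Hlim}
H_m(\lambda)/\hat s_j\longrightarrow a_m,\qquad\text{and likewise}\qquad H_1(e_j)/s_j\longrightarrow1 .
\end{equation}
This proves the first two formulas.

\emph{The density.} Each index occurs once in each monomial of $\Pi_\star$, so Corollary~\ref{cor:kernels} gives
\begin{equation}\label{eq:Zlim}
\frac{Z_\star(\lambda)}{\hat s_1\cdots\hat s_{2N}}\longrightarrow\PartF_\star(X),\qquad
\frac{Z_\star(e_j)}{s_1\cdots s_{2N}}\longrightarrow\PartF_\star(x_1,\dots,x_{2N}).
\end{equation}
To compare the scale factors for $i\neq j$, take vertices $v_n$ with $\psi_n(v_n)\to v\in\bH$, and let $f_n=\GK_\lambda(\cdot,v_n)$. In $(\Lambda_\lambda,\psi_n)$, this is a test sequence at $g(x_i)$ with limit $\GH(\cdot,v)$. In $(\Lambda_n,\phi_n)$, it is a test sequence at $x_i$ with limit $\GH(g(\cdot),v)$. By Theorem~\ref{thm:bdry}(ii),
\[
f_n(e_i^\circ)/\hat s_i\longrightarrow\PH(v,g(x_i)),\qquad
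f_n(e_i^\circ)/s_i\longrightarrow g'(x_i)\,\PH(v,g(x_i)),
\]
so $\hat s_i/s_i\to g'(x_i)$. Now insert \eqref{eq:Hlim} and \eqref{eq:Zlim} into \eqref{eq:laws}. Both probabilities are eventually positive. In their ratio, $\rho(\lambda)$, $s_j$ and $\hat s_j$ cancel, and
\[
\frac{\PR^{(n)}_\star[\lambda]}{\QR^{(n)}[\lambda]}\longrightarrow\frac{\PartF_\star(X)}{\PartF_\star(x_1,\dots,x_{2N})}\prod_{i\neq j}g'(x_i).
\]
By \eqref{eq:M}, this is also the limit of $M_t$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Under both measures, $W^{(n)}$ denotes the driving function stopped at $\tau$. These functions are uniformly bounded, and by \eqref{eq:galmarino} stopping does not change $\tau$. The length of $\lambda(t\wedge\tau)$ is a stopping time for the step-by-step exploration of $\gamma$. The segments $\lambda(t\wedge\tau)$, $t\geq 0$, therefore generate a filtration, and $W^{(n)}$ is adapted to it.

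\subsection{Convergence of the reference branch}

\begin{lem}\label{lem:BM}
Under $\QR^{(n)}$, the functions $W^{(n)}$ converge weakly to $x_j+\sqrt2B$ stopped at $\tau$.
\end{lem}

\begin{proof}
By \eqref{eq:mart} and optional stopping, $(H_m/H_1)(\lambda(t\wedge\tau))$ is a bounded right-continuous martingale for $m=2,3$. By Proposition~\ref{prop:obs}, the processes
\begin{equation}\label{eq:approx}
W^{(n)}_t\qquad\text{and}\qquad(W^{(n)}_t)^2-2(t\wedge\tau)
\end{equation}
are thus within a deterministic $o(1)$ of martingales, uniformly in $t$. For a bounded stopping time $\sigma$ and $h>0$, it follows that
\[
\EX\big[(W^{(n)}_{\sigma+h}-W^{(n)}_\sigma)^2\big]
=\EX\big[(W^{(n)}_{\sigma+h})^2-(W^{(n)}_\sigma)^2\big]-2\,\EX\big[W^{(n)}_\sigma(W^{(n)}_{\sigma+h}-W^{(n)}_\sigma)\big]\le2h+o(1),
\]
with $o(1)$ independent of $\sigma$ and $h$. Aldous's criterion \cite[Theorem~16.10]{Bil99} says that uniformly bounded processes are tight if such increments tend to zero in probability, uniformly in $\sigma$, as $n\to\infty$ and then $h\to0$. As the $W^{(n)}$ are continuous, they are tight in our topology.

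Let $W$ be a subsequential limit. Since $\tau$ is bounded and continuous, $W$ is constant after $\tau(W)$. For the same reason, we can test the increments of \eqref{eq:approx} against bounded continuous functions of the past and let $n\to\infty$. This shows that $W_t$ and $W_t^2-2(t\wedge\tau)$ are martingales. Continue $W$ after $\tau$ by $\sqrt2$ times an independent Brownian motion. By L\'evy's theorem the result is $x_j+\sqrt2B$ for a Brownian motion $B$, and by \eqref{eq:galmarino} it has the same value of $\tau$.
\end{proof}

\subsection{The change of measure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathbf Q$ be the limit law in Lemma~\ref{lem:BM}, and let $F$ be a bounded continuous function of the driving function. Sum over the possible values of $\lambda(t\wedge\tau)$ and apply Proposition~\ref{prop:obs}. Since $M_{t\wedge\tau}$ is bounded and continuous in $W$, Lemma~\ref{lem:BM} gives
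\begin{equation}\label{eq:change}
\EX_{\PR^{(n)}_\star}\big[F(W^{(n)}_{\cdot\wedge t})\big]
=\EX_{\QR^{(n)}}\big[F(W^{(n)}_{\cdot\wedge t})\,M_{t\wedge\tau}\big]+o(1)
\longrightarrow\EX_{\mathbf Q}\big[F(W_{\cdot\wedge t})\,M_{t\wedge\tau}\big].
\end{equation}
Taking $t\ge\sup\tau$ shows that, under $\PR_\star^{(n)}$, the functions $W^{(n)}$ converge weakly to the law with density $M_\tau$ with respect to $\mathbf Q$.

For any $t$, the left side of \eqref{eq:change} therefore also tends to $\EX_{\mathbf Q}[F(W_{\cdot\wedge t})M_\tau]$. Hence $M_{t\wedge\tau}$ is a $\mathbf Q$-martingale. By \eqref{eq:M}, it is a smooth function of $W_t$ and of processes of finite variation. The drift in its It\^o differential must vanish, which leaves
\[
\ud M_t=M_t\,\frac{\partial_j\PartF_\star(X_t)}{\PartF_\star(X_t)}\,\ud W_t,\qquad \ud\langle W\rangle_t=2\,\ud t,\qquad t<\tau .
\]
By Girsanov's theorem, $W$ solves \eqref{eq:sde} up to time $\tau$ under the weighted law. The coefficients of \eqref{eq:sde} are smooth, so this determines the law of the stopped process.
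\end{proof}

\subsection{Two by-products}

The argument also recovers Theorems~2.2 and~2.3 of \cite{Kar20}. By \eqref{eq:KW} and Corollary~\ref{cor:kernels}, the probability $\PR^{(n)}_N[E_\alpha]$ tends to $\PartF_\alpha/\PartF_N$ evaluated at $(x_1,\dots,x_{2N})$. The vanishing of the drift of $M$ at time zero is the equation
\[
\partial_j^2\PartF_\star+\sum_{i\ne j}\Big(\frac{2}{x_i-x_j}\,\partial_i\PartF_\star-\frac2{(x_i-x_j)^2}\,\PartF_\star\Big)=0 .
\]

\appendix

\section{Discrete harmonic functions near a rough boundary}\label{app}

Here we prove Theorem~\ref{thm:bdry} from (H0)--(H3), with the conventions of Section~\ref{subsec:harm}. In each lemma, the threshold for ``large $n$'' may depend on the other parameters.

\subsection{Walks started near the boundary}

We first put (H2) into conformal coordinates, by the usual argument.

\begin{lem}\label{lem:local}
For all $\eps,L>0$ there is $\varrho>0$ such that the following holds for large $n$ and all $x\in[-L,L]$. With probability at least $1-\eps$, a walk started in $B(x,\varrho)$ is killed before its trajectory leaves $B(x,\eps)$.
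\end{lem}

\begin{proof}
The areas of the $\Lambda_n$ are bounded. By Wolff's length--area lemma \cite[Proposition~2.2]{Pom92}, some semicircle around $x$ with radius in $(\varrho,\sqrt\varrho)$ has a preimage in $\Lambda_n$ of length $\ell\le C/\sqrt{\log(1/\varrho)}$. This preimage is a crosscut of $\Lambda_n$. For small $\varrho$, the walk must cross it in order to leave $B(x,\eps)$. Just after crossing, the walk is within Euclidean distance $\ell+2\delta_n$ of $\partial\Lambda_n$, and its image is in $B(x,\eps/2)$. By (H0), it must then travel a Euclidean distance $d=d(\eps,L)>0$ to leave $B(x,\eps)$. By (H2), this has probability at most $C((\ell+3\delta_n)/d)^\beta$, which is less than $\eps$ for small $\varrho$ and large $n$.
\end{proof}

\subsection{Two bounds in terms of the Green's function}

Let $e_n\to x$ be boundary edges, choose vertices $o_n\to o=x+\ii$, and put $u_n=\GK_n(\cdot,e_n^\circ)$. In this subsection, $C$ denotes constants depending only on $\eta$.

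\begin{lem}\label{lem:carleson}
For $r\in(0,1)$ and large $n$, we have $u_n\le Cu_n(o_n)/r$ outside $B(x,r)$.
\end{lem}

\begin{proof}
Choose vertices $v_n\to x+\ii r/2$. Call a walk \emph{left} if its trajectory stays in $B(x,r)$ and it is killed at a point of $(x-r,x-r/2)$. Define \emph{right} walks in the same way with $(x+r/2,x+r)$. The probability of being left is a discrete harmonic function of the starting vertex in compact subsets of $B(x,r)$. By Lemma~\ref{lem:local}, its subsequential limits have boundary value $1$ on $(x-r,x-r/2)$, so they dominate the harmonic measure of this interval in the half-disc. By scaling and symmetry, there is an absolute constant $c>0$ such that, for large $n$, the walk from $v_n$ is left with probability at least $c$ and right with probability at least $c$.

Let $y\notin B(x,r)$ be a vertex with $u_n(y)>0$. By the maximum principle, the component of $y$ in $\{u_n\ge u_n(y)\}$ contains $e_n^\circ$. Let $P$ be a path from $e_n^\circ$ to $y$ in this component. A left walk and a right walk from $v_n$ together separate the prime end of $e_n$ from $y$. By planarity, either $P$ meets every left walk from $v_n$, or it meets every right walk from $v_n$. The walk from $v_n$ thus hits $P$ with probability at least $c$. As $u_n$ is non-negative and superharmonic,
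\[
u_n(v_n)\ge c\,u_n(y).
\]

It remains to compare $u_n(v_n)$ with $u_n(o_n)$. For large $n$, the vertices $v_n$ and $o_n$ are joined through interior vertices, so the two values vanish together. If they do not vanish, (H1) applies to $u_n/u_n(o_n)$. Any subsequential limit $u$ is positive and harmonic in $\bH$ with $u(x+\ii)=1$, so $u(x+\ii r/2)\le2/r$ by Harnack's inequality. Hence $u_n(v_n)\le3u_n(o_n)/r$ for large $n$.
\end{proof}

\begin{lem}\label{lem:escape}
For $r\in(0,1)$ and large $n$, the walk from $e_n^\circ$ visits an interior vertex outside $B(x,3r)$ with probability at most $Cu_n(o_n)/r$.
\end{lem}

\begin{proof}
Let $A$ be the set of interior vertices in $B(x,2r)$, and $A'$ the set of those outside $B(x,3r)$. For $y\in A$, let $p(y)$ be the probability that the walk from $y$ reaches $A'$ before it returns to $A$ or is killed. If $p(y)>0$, then $y$ has a neighbour outside $A$, so $y\notin B(x,r)$ by (H0). Decompose the walk at its last visit to $A$ before it reaches $A'$. By Lemma~\ref{lem:carleson}, the probability in question is at most
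\[
\sum_{y\in A}u_n(y)\,\wt(y)\,p(y)\le\frac{Cu_n(o_n)}r\,S,\qquad\text{where }S=\sum_{y\in A}\wt(y)\,p(y).
\]
We show that $S\le C$.

The sum $S$ is the total weight of the paths from $A$ to $A'$ whose intermediate vertices are interior and lie outside $A\cup A'$. Here a path is weighted by the product of its edge weights, divided by the product of $\wt(v)$ over its intermediate vertices. Deleting the boundary edges can only decrease each $\wt(v)$, and it turns this total into the effective conductance between $A$ and $A'$ in the network of interior edges. Apply Dirichlet's principle \cite[Chapter~2]{LP16} to a $(1/r)$-Lipschitz function on $\bH$ that equals $0$ in $B(x,2r)$ and $1$ outside $B(x,3r)$. This gives
\[
S\le\frac1{r^2}\sum_{\edge y{y'}}\wt(\edge y{y'})\,|\psi_n(y)-\psi_n(y')|^2,
\]
where the sum is over the interior edges with an endpoint $y$ in $B(x,3r)$.

The angle condition bounds the degrees and the edge weights. It also gives $c=c(\eta)>0$ such that each interior edge is at distance at least $c\delta_n$ from $\partial\Lambda_n$, and such that the Euclidean discs $D_y$ of radius $c\delta_n$ around the vertices are disjoint. Edges have length at most $2\delta_n$, so Koebe's distortion theorem yields
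\[
|\psi_n(y)-\psi_n(y')|^2\le C\delta_n^2\,|\psi_n'(y)|^2\le C\operatorname{Area}(\psi_n(D_y)).
\]
The sets $\psi_n(D_y)$ are disjoint, and by (H0) they lie in $B(x,4r)$ for large $n$. Hence $S\le Cr^{-2}\operatorname{Area}(B(x,4r))\le C$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bdry}}

Set $s_n=\pi u_n(o_n)$. By accessibility, $u_n$ is positive somewhere outside a fixed half-disc around $x$. Lemma~\ref{lem:carleson} then shows that $s_n>0$ for large $n$, and it gives (i).

Let $f_n$ be a test sequence in $B(x,r_0)$. Its limit $f$ is harmonic by (H1). By Lemma~\ref{lem:local} and optional stopping, $f_n$ is small near the diameter of $B(x,r_0/2)$, uniformly in large $n$. Hence $f$ has zero boundary values there, and $f_n-f\to0$ uniformly on the vertices in $B(x,r_0/2)$. The same holds for the test sequence $\GK_n(\cdot,o_n)$, whose limit $\GH(\cdot,o)$ has vertical derivative $1/\pi$ at $x$.

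Put $b=\partial_yf(x)$ and
\[
h_n=f_n-\pi b\,\GK_n(\cdot,o_n),\qquad h=f-\pi b\,\GH(\cdot,o).
\]
By reflection, $h$ is harmonic in a disc around $x$, and its value and gradient at $x$ are zero. So there is a constant $C'$, independent of $r$, such that for each small $r$ and all large $n$ we have $|h_n|\le C'r^2$ in $B(x,4r)$. Run the walk from $e_n^\circ$ until it is killed or reaches a vertex outside $B(x,3r)$. Optional stopping and Lemma~\ref{lem:escape} give
\[
|f_n(e_n^\circ)-b\,s_n|=|h_n(e_n^\circ)|\le C'r^2\cdot\frac{Cs_n}{r}.
\]
Divide by $s_n$, let $n\to\infty$, and then let $r\to0$. This proves (ii).\qed

\begin{thebibliography}{KLPR24}

\bibitem[Aik08]{Aik08} H.~Aikawa. Equivalence between the boundary Harnack principle and the Carleson estimate. \emph{Math. Scand.} 103, 2008.

\bibitem[BD16]{BD16} S.~Benoist and J.~Dub\'edat. An $\SLE_2$ loop measure. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52, 2016.

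\bibitem[Bil99]{Bil99} P.~Billingsley. \emph{Convergence of probability measures}, 2nd ed. Wiley, 1999.

\bibitem[BLLP25]{BLLP25} N.~Berestycki, M.~Lis, M.~Liu, and E.~Peltola. Uniform spanning trees and random matrix statistics. arXiv:2512.20540.

\bibitem[BPW21]{BPW21} V.~Beffara, E.~Peltola, and H.~Wu. On the uniqueness of global multiple SLEs. \emph{Ann. Probab.} 49, 2021.

\bibitem[Che16]{Che16} D.~Chelkak. Robust discrete complex analysis: a toolbox. \emph{Ann. Probab.} 44, 2016.

\bibitem[CS11]{CS11} D.~Chelkak and S.~Smirnov. Discrete complex analysis on isoradial graphs. \emph{Adv. Math.} 228, 2011.

\bibitem[CW21]{CW21} D.~Chelkak and Y.~Wan. On the convergence of massive loop-erased random walks to massive SLE(2) curves. \emph{Electron. J. Probab.} 26, 2021.

\bibitem[Dub07]{Dub07} J.~Dub\'edat. Commutation relations for Schramm--Loewner evolutions. \emph{Comm. Pure Appl. Math.} 60, 2007.

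\bibitem[Kar19]{Kar19} A.~Karrila. Multiple SLE type scaling limits: from local to global. arXiv:1903.10354.

\bibitem[Kar20]{Kar20} A.~Karrila. UST branches, martingales, and multiple SLE(2). \emph{Electron. J. Probab.} 25, 2020. arXiv:2002.07103.

\bibitem[KKP20]{KKP20} A.~Karrila, K.~Kyt\"ol\"a, and E.~Peltola. Boundary correlations in planar LERW and UST. \emph{Comm. Math. Phys.} 376, 2020.

\bibitem[KLPR24]{KLPR24} A.~Karrila, A.~Lafay, E.~Peltola, and J.~Roussillon. Planar UST branches and $c=-2$ degenerate boundary correlations. arXiv:2410.09800.

\bibitem[KS17]{KS17} A.~Kemppainen and S.~Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45, 2017.

\bibitem[KS18]{KS18} A.~Kemppainen and S.~Smirnov. Configurations of FK Ising interfaces and hypergeometric SLE. \emph{Math. Res. Lett.} 25, 2018.

\bibitem[KW11a]{KW11a} R.~Kenyon and D.~Wilson. Boundary partitions in trees and dimers. \emph{Trans. Amer. Math. Soc.} 363, 2011.

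\bibitem[KW11b]{KW11b} R.~Kenyon and D.~Wilson. Double-dimer pairings and skew Young diagrams. \emph{Electron. J. Combin.} 18, 2011.

\bibitem[Law05]{Law05} G.~Lawler. \emph{Conformally invariant processes in the plane}. American Mathematical Society, 2005.

\bibitem[LP16]{LP16} R.~Lyons and Y.~Peres. \emph{Probability on trees and networks}. Cambridge University Press, 2016.

\bibitem[LSW04]{LSW04} G.~Lawler, O.~Schramm, and W.~Werner. Conformal invariance of planar loop-erased random walks and uniform spanning trees. \emph{Ann. Probab.} 32, 2004.

\bibitem[Pom92]{Pom92} Ch.~Pommerenke. \emph{Boundary behaviour of conformal maps}. Springer, 1992.

\bibitem[Sch00]{Sch00} O.~Schramm. Scaling limits of loop-erased random walks and uniform spanning trees. \emph{Israel J. Math.} 118, 2000.

\bibitem[Smi06]{Smi06} S.~Smirnov. Towards conformal invariance of 2D lattice models. In \emph{Proceedings of the International Congress of Mathematicians}, vol.~II, 2006.

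\bibitem[Uch17]{Uch17} K.~Uchiyama. Boundary behaviour of RW's on planar graphs and convergence of LERW to chordal $\SLE_2$. arXiv:1705.03224.

\bibitem[Wil96]{Wil96} D.~Wilson. Generating random spanning trees more quickly than the cover time. In \emph{Proceedings of the 28th ACM Symposium on the Theory of Computing}, 1996.

\bibitem[Zha08]{Zha08} D.~Zhan. The scaling limits of planar LERW in finitely connected domains. \emph{Ann. Probab.} 36, 2008.

\end{thebibliography}

\end{document}
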